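\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{String with relativistic massive ends at finite temperature:
critical point and free energy of the quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The string connecting two relativistic point masses is treated at finite
temperature in the conformal gauge, without expanding the action of the
masses in their velocities. It is proved that the partition function
diverges at the same temperature $T_c$ as for fixed ends, for all positive
masses and every interquark distance above the critical radius. Its
singular part acquires one factor for each quark. In the limit of large
space-time dimension this factor is found in closed form for all
$T\le T_c$, and the exact potential is obtained for $RT\ge1$. At $T_c$ the
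free energy of a light quark is proportional to $m^{3/2}$, while that of a
heavy quark differs from $m$ by a logarithm.
\end{abstract}

\section{Introduction}

In papers \cite{LN1,LN2} Lambiase and Nesterenko studied the potential of
the Nambu-Goto string with point masses at its ends \cite{CT}. They found
in \cite{LN2} that, for equal masses, the effective tension of an infinitely
long string vanishes at the same temperature as for fixed ends \cite{PA}.
Their calculation rests on linearized, nonrelativistic boundary
conditions. The resulting Casimir energy is expanded at low temperature
and inserted into the square-root potential. However, the thermal
mean-square velocity of a quark is of order $(D-2)T/m$, which near the
transition is small only for very heavy quarks. The same calculation also
gives a formal critical temperature at finite length which does depend on
the mass.

The question has recently returned in hadron phenomenology. Marczenko,
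McLerran and Redlich \cite{MMR} describe all flavours with one Hagedorn
temperature by shifting the argument of the string density of states by
the sum of the quark masses. This shift is a prescription, and the
corrections due to the ends are left open there. Fujimoto \cite{F}
explains the common temperature by counting free oscillators when each end
is either massless or immobile. Boundary terms have also been added to the
Nambu-Goto spectrum through the thermodynamic Bethe ansatz \cite{CFGT},
for static sources.

Here the quarks have finite, unequal masses and move relativistically. We
use the formulation with a metric (einbein) on each boundary. It was
discussed by Tseytlin \cite{T}, who stressed that the einbein must be
integrated over and expressed a disc partition function through Gamma
functions. Similar determinants occur for quadratic boundary potentials
\cite{W}. That the lightest closed string governs large distances is also
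well known \cite{LW,BC}. What we add is control of the dependence on
\emph{arbitrary} einbeins. This shows that the coupling of a massive end to
that closed string is finite and nonzero, and determines it exactly at
large $D$. To our knowledge these results are new.

The paper is arranged as follows. Section 2 defines the model and the
critical temperature. In Section 3 the string coordinates are integrated
out and the basic inequalities are proved. Section 4 gives the critical
temperature and the singularity at that point. In Section 5 the model is
solved at large $D$. The results and their limits are discussed in
Section 6.

\section{Partition function and critical temperature}

Let $\sigma$ be the string tension and $D\ge4$ the dimension of
space-time. We put
\begin{equation}
d=D-2,\qquad T_c=\sqrt{\frac{3\sigma}{\pi d}},\qquad R_c=\frac1{2T_c},
\qquad \alpha=\frac{\sigma}{4\pi T^2}=\frac d{12}\,\frac{T_c^2}{T^2}.
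\end{equation}
The world sheet is the cylinder $0\le\theta\le2\pi$, $0\le x\le L$, wound
once around Euclidean time. The action is
\begin{equation}\label{action}
S=\frac\sigma2\int d\theta\,dx\,(\partial X)^2
+\sum_{i=1}^2\frac12\oint d\theta
\left(\frac{\dot X_i^2}{e_i}+m_{0i}^2e_i\right),
\end{equation}
where $X_i(\theta)$ are the boundary values of $X$ and the dot means
$\partial_\theta$. Elimination of the einbeins $e_i(\theta)>0$ turns the
boundary terms into $m_{0i}\oint|dX_i|$. The conformal gauge has already
fixed the parameter $\theta$, so the einbeins cannot be gauged to
constants. We write
\begin{equation}
\langle f\rangle=\oint\frac{d\theta}{2\pi}f,\qquad
(f,g)=\langle\bar fg\rangle,\qquad u_i=\sigma e_i,\qquad
a_i=\langle u_i\rangle .
\end{equation}
The proper time of the $i$-th loop is $s_i=2\pi a_i/\sigma$. The interquark
distance is the length of the mean separation
$\vec R=\langle\vec X_2-\vec X_1\rangle$. The centre of mass is factored
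out.

For fixed ends the partition function is \cite{BC}
\begin{equation}\label{z0}
Z_0=\int_0^\infty dL\,z_0(L),\qquad
z_0(L)=\sqrt{\frac{\alpha}{\pi L}}\;\eta(i\pi/L)^{-d}\,
e^{-\alpha L-\pi\sigma R^2/L},
\end{equation}
where $\eta$ is the Dedekind function. This is the thermal sum over the
Nambu-Goto levels $E_k=\sqrt{\sigma^2R^2+2\pi\sigma(k-d/24)}$ \cite{A}.
The integral converges at $L\to0$ if $R>R_c$, which is assumed
throughout. At large $L$ the modular transformation of $\eta$ gives
\begin{equation}\label{largeL}
z_0(L)=\sqrt{\frac{\alpha}{\pi L}}\left(\frac\pi L\right)^{d/2}
e^{-(\alpha-d/12)L-\pi\sigma R^2/L}\left[1+O(e^{-2L})\right].
\end{equation}
Thus $Z_0$ is finite precisely for $T\le T_c$. For $T<T_c$ and
$R\to\infty$,
\begin{equation}\label{largeR}
Z_0\simeq{\rm const}\cdot R^{-d/2}
e^{-2R\sqrt{\pi\sigma(\alpha-d/12)}},
\end{equation}
which corresponds to the effective tension $\sigma\sqrt{1-T^2/T_c^2}$.

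The quantum model with massive ends is defined by three prescriptions.

(a) The ghosts and the modulus $L$ are treated as in (\ref{z0}), and the
Liouville field is omitted. As for fixed ends \cite{BC}, this is exact at
$D=26$ and defines the usual effective model otherwise.

(b) The boundary values $X_i$ are integrated with the free-particle
measure in proper time. A cutoff on the proper-time frequency is
introduced and then removed.

(c) Each einbein is integrated with a measure
\begin{equation}
d\nu(u)=\omega(a)\,da\;dP(u/a).
\end{equation}
Here $\omega$ is any positive continuous function bounded by
${\rm const}\cdot(a^p+a^{-p})$ for some $p$, and $P$ is any probability
measure on smooth positive functions of unit mean. The Schwinger measure
$da/a$ with constant einbeins is one example. We know of no derivation of
the einbein measure for (\ref{action}), and we therefore prove the results
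for this whole class.

Let $Z$ be the resulting partition function and $V=-T\ln Z$ the
potential. There are two natural critical temperatures: the one at which
$\lim_{R\to\infty}V/R$ vanishes, and the one above which $Z$ diverges at
fixed $R$. They will be shown to coincide.

\section{Casimir free energy of the ends}

At fixed $L$ and $u_i$ the integral over $X$ is Gaussian. We split $X$
into the harmonic extension of its boundary values and a part vanishing on
the boundary. The latter part, the ghosts, the winding and the constant
boundary modes give $z_0(L)$. For each spatial coordinate the nonconstant
boundary values $\phi=(\phi_1,\phi_2)$ have the action
$\pi\sigma(\phi,(\Lambda_L+A)\phi)$, where $A=A_1\oplus A_2$ and
\begin{equation}
\begin{gathered}
(\phi_i,A_i\phi_i)=\langle|\dot\phi_i|^2/u_i\rangle,\qquad
\Lambda_L=\Lambda\,\frac{1-\mathcal Q}{1+\mathcal Q},\\
\mathcal Q=\begin{pmatrix}0&Q\\Q&0\end{pmatrix},\qquad
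Q=e^{-L\Lambda},\qquad \Lambda e^{in\theta}=|n|e^{in\theta}.
\end{gathered}
\end{equation}
All determinants below are taken on functions modulo constants. Note that
\begin{equation}\label{sand}
\Lambda\tanh(L/2)\le\Lambda_L\le\Lambda\coth(L/2).
\end{equation}

We begin with the time coordinate $X^0=(\theta+\phi)/(2\pi T)$. Its
fluctuations give the same determinant as a spatial coordinate. In
addition it has the minimal action $\alpha(1/a_1+1/a_2+Y_L)$, where
\begin{equation}
Y_L=\min_\phi\Big[(\phi,\Lambda_L\phi)
+\sum_i\big\langle(\dot\phi_i-w_i/a_i)^2/u_i\big\rangle\Big],
\qquad w_i=u_i-a_i .
\end{equation}
Here we used
$\langle(1+\dot\phi)^2/u\rangle=1/a+\langle(\dot\phi-w/a)^2/u\rangle$.
At $L=\infty$ the two ends decouple. Let $H=\Lambda+u$, a positive
operator on all periodic functions. The minimum is reached at
$\dot\phi=\Lambda H^{-1}w/a$ and equals $y_1+y_2$, with
\begin{equation}\label{y}
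y=a^{-2}(w,H^{-1}w)=(1,H^{-1}1)-1/a .
\end{equation}
The second form follows from $H1=a+w$. Clearly $y\ge0$, and $y=0$ only for
constant $u$. By (\ref{sand}),
\begin{equation}\label{Ybound}
(y_1+y_2)\tanh(L/2)\le Y_L\le(y_1+y_2)\coth(L/2).
\end{equation}

Next consider the determinant. On each boundary introduce the proper-time
angle $t$, with $dt=u\,d\theta/a$, and let $N=|{-i\partial_t}|$. In this
variable $A=N^2/a$. The quadratic form of $\Lambda$ is
\begin{equation}
(\phi,\Lambda\phi)=-\frac1{2\pi^2}\oint\!\!\oint
\ln\Big|\sin\frac{\theta-\theta'}2\Big|\,d\bar\phi(\theta)\,d\phi(\theta'),
\end{equation}
and that of $N$ is obtained by replacing $\theta$ with $t$. The difference
of the two logarithms is smooth. Hence in the variable $t$ the form is
represented by $N^{1/2}MN^{1/2}$, where $M$ is positive and invertible.
The operator $M-1$ is of trace class, and depends continuously on $u$ in
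the smooth topology. The operator $\Lambda_L-\Lambda$ also has a smooth
kernel. Therefore, as the cutoff is removed, the determinant of
$\Lambda_L+A$ splits into that of $N+A$ and two convergent Fredholm
determinants,
\begin{equation}
e^{2W}=\frac{\det(\Lambda+A)}{\det(N+A)}\quad\mbox{for each end},\qquad
e^{2U_L}=\frac{\det(\Lambda_L+A)}{\det(\Lambda+A)}.
\end{equation}
We treat these three factors in turn.

The operator $N+A$ is diagonal. Keep the modes $|n|\le\kappa a$, that is,
the proper-time frequencies up to $\sigma\kappa$. One coordinate of one
end then contributes, as $\kappa\to\infty$,
\begin{equation}
\frac1{\sqrt{2\pi s}}\prod_{1\le n\le\kappa a}\Big(1+\frac an\Big)^{-1}
\simeq\frac{\Gamma(1+a)}{\sqrt{2\pi s}\,(\kappa a)^{a}}
=\sqrt{\frac\sigma{2\pi}}\;e^{J(a)-a(1+\ln\kappa)},
\end{equation}
where $J$ is Binet's function \cite{WW},
\begin{equation}\label{binet}
J(a)=\ln\frac{\Gamma(1+a)}{\sqrt{2\pi a}\,(a/e)^a}
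=2\int_0^\infty\frac{\arctan(\xi/a)}{e^{2\pi\xi}-1}\,d\xi .
\end{equation}
The term linear in $a$ is absorbed into the renormalized mass
\begin{equation}
m^2=m_0^2+\frac{D\sigma}\pi(1+\ln\kappa),
\end{equation}
which we take to be positive. The constant $\sqrt{\sigma/2\pi}$ is
dropped. This normalizes the remaining factor $e^{J(a)}$ to unity at
$a\to\infty$, where the end becomes free.

The second factor obeys
\begin{equation}\label{Wpos}
W\ge0,\qquad W=0\ \mbox{for constant }u .
\end{equation}
This is a relative of the isoperimetric inequalities for Steklov
eigenvalues \cite{HPS}, and it has a short direct proof. Let $\mathcal C$
be harmonic conjugation in the variable $\theta$, so that
$\Lambda=\partial_\theta\mathcal C$ and $\mathcal C^2=-1$. The form of
$\Lambda$ is $(2\pi)^{-1}\oint\bar\phi\,d(\mathcal C\phi)$, so in the
variable $t$ it is represented by $\partial_t\mathcal C$. With
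$\epsilon_t={\rm sgn}(-i\partial_t)$ this gives
\begin{equation}
M=i\epsilon_tN^{1/2}\mathcal CN^{-1/2},\qquad
\epsilon_tM\epsilon_t=M^{-1}.
\end{equation}
Put $G=(1+N/a)^{-1/2}$ and $\Xi_\pm=1-G^2+GM^{\pm1}G$. Then
$e^{2W}=\det\Xi_+$. Since $\epsilon_t$ commutes with $G$, we also have
$\det\Xi_+=\det\Xi_-$. Furthermore
\begin{equation}
\begin{pmatrix}\Xi_+&1\\1&\Xi_-\end{pmatrix}
=(1-G^2)\begin{pmatrix}1&1\\1&1\end{pmatrix}
+G\begin{pmatrix}M&1\\1&M^{-1}\end{pmatrix}G\ge0 .
\end{equation}
Hence $\Xi_+\ge\Xi_-^{-1}$, and $e^{4W}=\det\Xi_+\det\Xi_-\ge1$. For
constant $u$ one has $M=1$. This proves (\ref{Wpos}).

The third factor describes the interaction of the ends. We return to the
variable $\theta$ and put $\epsilon={\rm sgn}(-i\partial_\theta)$. Then
$A=\epsilon\Lambda u^{-1}\Lambda\epsilon$, and
\begin{equation}
g\equiv\Lambda^{1/2}(\Lambda+A)^{-1}\Lambda^{1/2}
=\epsilon\,(1-\Lambda^{1/2}H^{-1}\Lambda^{1/2})\,\epsilon .
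\end{equation}
Thus $1-2g=\epsilon r\epsilon$, where the reflection operator is
\begin{equation}\label{r}
r=2\Lambda^{1/2}H^{-1}\Lambda^{1/2}-1,\qquad -1\le r\le1 .
\end{equation}
Now $e^{2U_L}=\det[1-2g\mathcal Q(1+\mathcal Q)^{-1}]
=\det[1+(1-2g)\mathcal Q]/\det(1+\mathcal Q)$. Since $\epsilon$ commutes
with $Q$, we obtain
\begin{equation}
U_L=\frac12\ln\det(1-r_1Qr_2Q)+c(L),\qquad
c(L)=-\sum_{n\ge1}\ln(1-e^{-2nL}).
\end{equation}
H\"older's inequality gives $|\Tr(r_1Qr_2Q)^k|\le\Tr Q^{2k}$. Expanding
the logarithm, we find for all einbeins
\begin{equation}\label{Ubound}
0\le U_L\le2c(L)\le\frac{2e^{-2L}}{(1-e^{-2L})^2}.
\end{equation}
For constant einbeins $r$ is diagonal, and $U_L$ equals
\begin{equation}\label{U0}
U_L^0=\sum_{n\ge1}\ln\frac{1-r_n(a_1)r_n(a_2)e^{-2nL}}{1-e^{-2nL}},
\qquad r_n(a)=\frac{n-a}{n+a}.
\end{equation}

Collecting the factors, we arrive at the exact representation
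\begin{gather}
Z=\int_0^\infty dL\,z_0(L)\,\Phi(L),\qquad
\Phi(L)=\int d\nu(u_1)\,d\nu(u_2)\,e^{-S_L},\label{Z}\\
S_L=\sum_i\big[\gamma_i(a_i)+DW_i\big]+\alpha Y_L+DU_L,\label{SL}\\
\gamma_i(a)=\frac{\pi m_i^2}\sigma\,a+\frac\alpha a-DJ(a).
\end{gather}

\section{Critical temperature for the string with relativistic ends}

To each end we assign the amplitude $v_i$ and the free energy $f_i$,
\begin{equation}\label{v}
v_i=e^{-f_i/T}=\int d\nu(u)\,e^{-\gamma_i(a)-DW-\alpha y}.
\end{equation}
Since $W\ge0$ and $y\ge0$,
\begin{equation}
0<v_i\le\bar v_i\equiv\int_0^\infty da\,\omega(a)\,e^{-\gamma_i(a)}.
\end{equation}
The function $J(a)$ grows logarithmically at $a\to0$ and vanishes at
infinity. Hence $\bar v_i$ is finite at every temperature. By dominated
convergence $v_i$ is continuous in $T$, in particular at $T_c$.

Let us compare $\Phi(L)$ with $v_1v_2$. The derivative of $e^{-\alpha Y}$
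with respect to $\ln Y$ is less than one in modulus. Equations
(\ref{Ybound}) and (\ref{Ubound}) therefore give
\begin{equation}
\big|e^{-\alpha Y_L-DU_L}-e^{-\alpha(y_1+y_2)}\big|
\le\min\{1,\ \ln\coth(L/2)+2Dc(L)\}\le C_De^{-L},
\end{equation}
where $C_D$ depends only on $D$. Consequently
$|\Phi(L)-v_1v_2|\le C_D\bar v_1\bar v_2e^{-L}$ for all $L>0$. In
(\ref{z0}) the factor $e^{-L}$ amounts to replacing $\alpha$ by $\alpha+1$
in the exponent. Thus
\begin{equation}\label{main}
\int_0^\infty dL\,z_0(L)\,\big|\Phi(L)-v_1v_2\big|
\le C_D\,\bar v_1\bar v_2\;Z_0\big|_{\alpha\to\alpha+1}.
\end{equation}
The right-hand side stays finite in a neighbourhood of $T_c$. By
(\ref{largeR}) it is also exponentially smaller than $Z_0$ at large $R$.
Above $T_c$ the integral (\ref{Z}) diverges, because
$\Phi(L)\to v_1v_2>0$. This proves the first result.

{\it For all $m_1,m_2>0$, all $R>R_c$ and every measure of the class
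{\rm(c)}, the partition function is finite if and only if
$T\le T_c=\sqrt{3\sigma/\pi(D-2)}$. For $T<T_c$ there is a $\delta>0$ such
that, as $R\to\infty$,}
\begin{equation}\label{Vlarge}
V(R,T)=-T\ln Z_0(R,T)+f_1(T)+f_2(T)+O(e^{-\delta R}).
\end{equation}
{\it In particular the effective tension is exactly
$\sigma\sqrt{1-T^2/T_c^2}$.}

The two definitions of the critical temperature thus agree. The length-
and mass-dependent temperature of \cite{LN2} is a zero of an approximate
potential. No divergence of $Z$ corresponds to it.

The conclusion depends little on prescription (c). For any positive
measure $\nu$ independent of $L$, Eqs.~(\ref{Ybound}) and (\ref{Ubound})
give
\begin{equation}\label{twosided}
e^{-2Dc(L)}\,v_1v_2\big|_{\alpha\to\alpha\coth(L/2)}\le\Phi(L)\le
v_1v_2\big|_{\alpha\to\alpha\tanh(L/2)} .
\end{equation}
The divergence at large $L$ therefore sets in at $T_c$ whenever the
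one-end amplitudes are finite and nonzero.

Finally, let us integrate $Z$ over $\vec R$ to obtain the contribution of
long mesons. We keep the region $R>R_1$, with any fixed $R_1>R_c$, so as
to exclude the open-string tachyon. By (\ref{largeL}) the integral of
$z_0$ over this region behaves at large $L$ as
${\rm const}\cdot e^{-(\alpha-d/12)L}$, with a constant independent of the
masses. Since $\Phi\to v_1v_2$, we find for $T\to T_c$ from below
\begin{equation}\label{pole}
\int_{R>R_1}d^{D-1}R\;Z\simeq
\frac{\rm const}{T_c-T}\,e^{-(\Delta_1+\Delta_2)/T_c},
\qquad \Delta_i=f_i(T_c).
\end{equation}
The open-string density of states is proportional to
$E^{-(D-1)/2}e^{E/T_c}$, and it produces just such a pole. Shifting its
argument to $E-\Delta_1-\Delta_2$ multiplies the residue by the factor in
(\ref{pole}). At the level of the leading singularity this derives the
additive rule of \cite{MMR}. The shift for each quark, however, is its
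free energy at $T_c$, which we now show to be different from its mass.

\section{Free energy of the quarks and the potential at large $D$}

We let $d\to\infty$ at fixed values of
\begin{equation}
b=T_c/T\ge1,\qquad \rho=RT_c,\qquad \mu_i=\frac{m_i}{d\,T_c}.
\end{equation}
We assume that $\omega$ and $P$ do not depend on $d$, and that the
constant function lies in the support of $P$ in the smooth topology. In
these variables $\gamma_i=d\,h_i-2J$, where
\begin{equation}\label{h}
h(a)=3\mu^2a+\frac{b^2}{12a}-J(a)
=3\mu^2a+\frac{b^2-1}{12a}+K(a),
\end{equation}
and $K(a)=1/(12a)-J(a)$. From (\ref{binet}),
\begin{equation}
K'(a)=-\frac2{a^2}\int_0^\infty\frac{\xi^3}{a^2+\xi^2}\,
\frac{d\xi}{e^{2\pi\xi}-1}.
\end{equation}
Hence $K$ is strictly convex, $0<K(a)<1/(360a^3)$, and
$K(a)=1/(360a^3)+O(a^{-5})$ at large $a$. The function $h$ therefore has a
unique minimum, whose value we denote by $h^*$.

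We shall use Laplace's principle in the following form. If $\lambda$ is a
finite positive measure and $\mathcal G$ is bounded below, then
$-k^{-1}\ln\int e^{-k\mathcal G}d\lambda$ tends to the essential infimum
of $\mathcal G$ as $k\to\infty$.

Apply it to (\ref{v}), with $k=d-2$, with $\mathcal G=h+W+b^2y/12$, and
with the integrand at $d=2$ as the measure. The functions $W$ and $y$ are
continuous and nonnegative, and they vanish for constant $u$. The
essential infimum is therefore $h^*$. This is the second result.

{\it At leading order in $d$, for all $m>0$ and $T\le T_c$, and
independently of the einbein measure, the free energy of a massive end is}
\begin{equation}\label{f}
f(m,T)=d\,T\,\min_{a>0}\left[3\mu^2a+\frac{b^2}{12a}
-\ln\frac{\Gamma(1+a)}{\sqrt{2\pi a}\,(a/e)^a}\right].
\end{equation}
{\it The minimum is at the unique root of}
\begin{equation}
3\mu^2=\frac{b^2}{12a^2}+\frac{\Gamma'(a)}{\Gamma(a)}-\ln a+\frac1{2a}.
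\end{equation}

Let us examine this formula. The first form of (\ref{h}) and $J>0$ give
$f<m$. For $T<T_c$, the second form and the bounds on $K$, with the trial
value $a=\sqrt{b^2-1}/(6\mu)$, give
\begin{equation}\label{light}
0<f-m\sqrt{1-\frac{T^2}{T_c^2}}<\frac{3\,d\,T\mu^3}{5\,(b^2-1)^{3/2}}.
\end{equation}
Thus $m$ is the energy of the end at zero temperature. For a light quark
the mass is reduced by the same factor as the tension.

At low temperature $f=m-\pi d\,mT^2/(6\sigma)+O(T^4)$. This can be
compared with \cite{LN2}. Inserting the Casimir energy of that paper into
the square-root potential and expanding at large $R$, one finds for each
end the constant term $-(mT^2/2T_c^2)(1-T^2/T_c^2)^{-1/2}$. It agrees with
$f-m$ at order $T^2$. It diverges at $T_c$, however, while (\ref{f})
remains finite.

At $T=T_c$ the term in $1/a$ cancels in (\ref{h}), and
$\Delta=d\,T_c\min_a[3\mu^2a+K(a)]$. For small $\mu$ the minimum lies at
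$a\simeq(360\mu^2)^{-1/4}$. For large $\mu$ it lies at $a\simeq1/(6\mu)$,
where $J(a)=-\frac12\ln(2\pi a)+O(a\ln a)$. Hence
\begin{align}
\Delta&=\frac4{360^{1/4}}\,\frac{m^{3/2}}{\sqrt{d\,T_c}}\,[1+O(\mu)],
&&\mu\to0,\label{Dlight}\\
\Delta&=m-\frac{d\,T_c}2\left[\ln\frac{mT_c}\sigma
+O\Big(\frac{\ln\mu}\mu\Big)\right],&&\mu\to\infty .\label{Dheavy}
\end{align}
The power $3/2$ is the one known from the mass correction to the rotating
string \cite{CT,HS}. The logarithm reflects the thermal phase space of the
heavy quark.

We turn to finite distances. Now the ends interact, and it is no longer
evident that constant einbeins are the most favourable. We first prove
that, for all einbeins,
\begin{equation}\label{stab}
|U_L-U_L^0|\le19\,e^{-2L}(y_1+y_2)\qquad\mbox{if }L\ge\pi,
\end{equation}
where $U^0_L$ is taken at the same $a_1$ and $a_2$.

Put $q=e^{-L}\le e^{-\pi}$ and $Y=y_1+y_2$. If $Y\ge1/9$, then
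(\ref{Ubound}) gives $|U_L-U^0_L|\le2.01q^2\le19q^2Y$. Suppose therefore
that $Y<1/9$. With $H_0=\Lambda+a$ we have
\begin{equation}
H^{-1}=H_0^{-1}-H_0^{-1}wH_0^{-1}+H_0^{-1}wH^{-1}wH_0^{-1}.
\end{equation}
By (\ref{r}) this splits $r$ as $r^0+r'+r''$. In the Fourier basis $r^0$
is diagonal, $r'$ has zero diagonal, and $r''\ge0$. Writing $p_n=|n|+a$,
\begin{equation}
r'_{nk}=-\frac{2\sqrt{|nk|}\,w_{n-k}}{p_np_k},\qquad
r''_{nn}=\frac{2|n|}{p_n^2}\,(we^{in\theta},H^{-1}we^{in\theta}).
\end{equation}
From (\ref{y}) and the Cauchy-Schwarz inequality, for every $\psi$,
\begin{equation}\label{CS}
|(w,\psi)|^2\le a^2y\,(\psi,H\psi),\qquad
|(1,\psi)|^2\le(1/a+y)\,(\psi,H\psi).
\end{equation}
The first inequality gives $|w_j|^2\le a^2y\,p_j$. Since
$a\,p_{n-k}\le p_np_k$ and $p_np_k\ge4a\sqrt{|nk|}$, it follows that
\begin{equation}\label{r1}
|r'_{nk}|^2\le y\sqrt{|nk|}\le y\,|nk| .
\end{equation}
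The second gives
$(\psi,\psi)\le|(1,\psi)|^2+(\psi,\Lambda\psi)\le(1+1/a+y)(\psi,H\psi)$.
Multiplication of $\psi$ by $e^{-in\theta}$ increases $(\psi,H\psi)$ by at
most $|n|(\psi,\psi)$. Therefore
\begin{equation}
(we^{in\theta},H^{-1}we^{in\theta})
=\sup_\psi\frac{|(w,e^{-in\theta}\psi)|^2}{(\psi,H\psi)}
\le a^2y\Big[1+\frac{|n|}a+|n|(1+y)\Big],
\end{equation}
and so
\begin{equation}\label{r2}
r''_{nn}\le2n^2y(2+y)\le\tfrac{38}9\,n^2y .
\end{equation}
Neither (\ref{r1}) nor (\ref{r2}) involves $a$.

Let $B=Q^{1/2}rQ^{1/2}=B^0+B'+B''$, and let $\|\cdot\|_2$ be the
Hilbert-Schmidt norm. Summation of (\ref{r1}) and (\ref{r2}) gives
\begin{equation}
\|B'\|_2\le\frac{2q\sqrt y}{(1-q)^2}\le2.2\,q\sqrt y,\qquad
\Tr B''\le\frac{76}9\,\frac{q(1+q)}{(1-q)^3}\,y\le11\,qy .
\end{equation}
As $y<1/9$, we have $\|B'+B''\|_2\le6q\sqrt y$. For $0\le\tau\le1$ define
\begin{equation}
I(\tau)=\frac12\ln\det
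\begin{pmatrix}1&B_1(\tau)\\B_2(\tau)&1\end{pmatrix},\qquad
B_i(\tau)=B_i^0+\tau(B_i'+B_i'').
\end{equation}
Then $U_L-U_L^0=I(1)-I(0)$. By convexity $\|B_i(\tau)\|\le q$, so the
inverse of the block matrix has norm at most $1/(1-q)$. The $B_i'$ do not
contribute to $dI/d\tau$ at $\tau=0$, because the $B_i^0$ are diagonal.
Hence
\begin{equation}
\left|\frac{dI}{d\tau}(0)\right|\le\frac{11q^2Y}{2(1-q^2)}\le6q^2Y,\qquad
\left|\frac{d^2I}{d\tau^2}\right|\le\frac{36q^2Y}{2(1-q)^2}\le20q^2Y .
\end{equation}
Taylor's formula gives $|I(1)-I(0)|\le16q^2Y$, which completes the proof
of (\ref{stab}).

For $T\le T_c$ and $D\ge4$ we have $\alpha\ge D/24$. Also
$19e^{-2\pi}<0.036$, while $\frac1{24}\tanh(\pi/2)>0.038$. Equations
(\ref{Ybound}), (\ref{Wpos}) and (\ref{stab}) thus have the following
consequence, which does not require large $D$.

{\it For $D\ge4$, $T\le T_c$, $L\ge\pi$ and given proper times, constant
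einbeins are the unique absolute minimum of the effective action
{\rm(\ref{SL})}.}

Now apply Laplace's principle to (\ref{Z}), again with the integrand at
$d=2$ as the measure. This measure is finite by Section 4. The exponent is
\begin{gather}
\mathcal G=F_0(L)+\sum_i[h_i(a_i)+W_i]+\frac{b^2}{12}Y_L+U_L,\\
F_0(L)=\frac{b^2L}{12}+\frac{\pi^2(4\rho^2-1)}{12L}
+\sum_{n\ge1}\ln(1-e^{-2\pi^2n/L}).
\end{gather}
For $L\ge\pi$ the same three inequalities show that $\mathcal G$ is not
less than its value for constant einbeins. It remains to exclude
$L\le\pi$, where $\mathcal G\ge F_0(L)+h_1^*+h_2^*$.

Suppose that $RT\ge1$, that is, $\rho\ge b$. Then $4\rho^2-1\ge3b^2$, and
$F_0(L)-\frac{b^2}{12}(L+3\pi^2/L)$ is a decreasing function of $L$. The
expression $L+3\pi^2/L$ is at least $4\pi$ for $L\le\pi$, and equals
$7\pi/2$ at $L=3\pi/2$. So for $L\le\pi$
\begin{equation}
F_0(L)-F_0(3\pi/2)\ge\pi/24>2c(3\pi/2).
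\end{equation}
By (\ref{Ubound}), the constant einbeins minimizing $h_1$ and $h_2$, taken
at $L=3\pi/2$, give a smaller $\mathcal G$ than any configuration with
$L\le\pi$. The absolute minimum of $\mathcal G$ is therefore attained at
constant einbeins with $L>\pi$. There $\mathcal G$ is continuous, by
(\ref{Ybound}) and (\ref{stab}), so this minimum is also the essential
infimum. We arrive at the third result.

{\it At leading order in $d$, for all $m_1,m_2>0$, $T\le T_c$ and
$RT\ge1$, the interquark potential is}
\begin{equation}\label{V}
V(R,T)=d\,T\min_{L,\,a_1,\,a_2>0}
\big[F_0(L)+h_1(a_1)+h_2(a_2)+U_L^0(a_1,a_2)\big],
\end{equation}
{\it with $h_i$ and $U_L^0$ given by {\rm(\ref{h})} and {\rm(\ref{U0})}.}

The function $F_0$ alone gives the potential for fixed ends. The remaining
terms contain the whole dependence on the two masses.

\section{Conclusion}

The mass independence of the critical temperature, found in \cite{LN2} for
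linearized ends and an infinite string, holds for relativistic ends of
unequal masses at every distance $R>R_c$. The masses enter the singularity
only through the sum of the free energies of the two ends. At large $D$
these free energies are given by (\ref{f}), and the potential by
(\ref{V}). In both cases the stationary point has been proved to be the
absolute minimum. The shift of the Hagedorn spectrum is additive, as
assumed in \cite{MMR}, but at large $D$ it is strictly smaller than the sum
of the masses, with the limiting forms (\ref{Dlight}) and (\ref{Dheavy}).

These statements concern the model defined in Section 2. The quarks are
spinless, and the Liouville field and string breaking are not included.
The einbein measure has not been derived. At finite $D$ the values of
$f_i$ depend on it, whereas $T_c$, the additivity and the large-$D$
formulas do not. Equation (\ref{pole}) fixes the leading thermal
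singularity; the pointwise asymptotics of the density of states has not
been proved. Finally, (\ref{V}) is established only for $RT\ge1$. Whether
constant einbeins still dominate for shorter strings remains open.

\end{document}
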